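\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\title{Endpoint Estimates for Bergman Commutators with Arbitrary Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tP}{\widetilde{\Phi}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
Let $P$ be the Bergman projection of a smoothly bounded strongly pseudoconvex domain. For every doubling Young function $\Phi(t)\gtrsim t$, we find all measurable symbols $b$ for which $[b,P]$ satisfies the distributional inequality associated with $\Phi$. They are the symbols whose oscillation on Carleson tents is bounded in the complementary Orlicz norm. In particular, the $L\log L$ inequality holds if and only if $b$ has bounded exponential oscillation, and BMO is not enough. On the polydisk $\D^d$ we characterize the $L(\log L)^\alpha$ inequality for arbitrary symbols when $\alpha\ge d-1$, and for conjugate holomorphic symbols when $\alpha\geq0$. The sharp exponent for the Bloch space is $\alpha=d$.
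\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain with Bergman kernel $K$ and Bergman projection $P$, and let $V$ be Lebesgue measure. The commutator of $P$ with a measurable function $b:\Omega\to\C$ is
$$[b,P]f(z)=bPf(z)-P(bf)(z)=\int_\Omega (b(z)-b(w))K(z,w)f(w)\,dV(w).$$
It is defined on \emph{test functions}, by which we mean bounded, compactly supported $f$ such that $b$ is bounded on $\{f\ne0\}$. We write $P^+$ and $[b,P]^+$ for the operators with kernels $|K(z,w)|$ and $|b(z)-b(w)||K(z,w)|$.

For $1<p<\infty$ these commutators are well understood. Axler \cite{Ax} showed that on the disk the $L^2$ bound for $[\bar b,P]$, with $b$ holomorphic, characterizes the Bloch space. General symbols are governed by $p$-dependent BMO spaces, both on the ball \cite{Zh} and on strongly pseudoconvex domains \cite{Li,HHLPW}. These results parallel the theorem of Coifman, Rochberg and Weiss \cite{CRW} for singular integrals.

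At $p=1$ the natural estimates are distributional. An \emph{endpoint Young function} is a convex increasing function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$, $\Phi(t)\gtrsim t$ and $\Phi(2t)\lesssim\Phi(t)$. The main examples are
$$\Phi_\alpha(t)=t\log^\alpha(e+t),\qquad\alpha\ge0.$$
An operator $S$ is of \emph{weak type $\Phi$} if there is a constant $A$ such that
\begin{equation}\label{weak}
|\{|Sf|>A\lambda\}|\le\int_\Omega\Phi\Big(\frac{|f|}{\lambda}\Big)\,dV
\end{equation}
for all $\lambda>0$ and all test functions $f$. By convexity and doubling, one may equally put the constant in front of the integral. Weak type $\Phi_0$ is weak type $(1,1)$.

P\'erez \cite{Pe} proved that the commutator of a Calder\'on--Zygmund operator with a BMO function is of weak type $\Phi_1$. Accomazzo \cite{Ac} proved converse results, including the necessity of $b\in L^\infty$ for weak type $(1,1)$. Wen and Wu \cite{WW} give the most recent results in that direction.

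The endpoint theory of Bergman commutators was begun by Christopherson, Huo, Wagner and Zeytuncu \cite{CHWZ} on the unit ball. For holomorphic $b$, they showed that $[\bar b,P]$ is of weak type $\Phi_1$ exactly when $b$ is a Bloch function, and of weak type $(1,1)$ exactly when $b$ is bounded. For other symbols they gave sufficient conditions. Bounded $\exp L^{1/\alpha}$ oscillation on Carleson tents gives weak type $\Phi_\alpha$ when $0<\alpha\le1$, and harmonic BMO symbols give a bound from $L\log L$ to $L^{1,\infty}$. They point to general symbols as an obstacle, and propose strongly pseudoconvex domains and the polydisk as further problems. We address all three.

Our first main result needs no a priori assumption on the symbol. Let $\|\cdot\|_{\tP,T}$ be the normalized norm on $T$ of the Orlicz space complementary to $\Phi$, and put
$$\|b\|_{\osc_{\tP}}=\sup_T\inf_{c\in\C}\|b-c\|_{\tP,T}.$$
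Here $T$ runs over the Carleson tents, $\Omega$ included. Precise definitions are in Section \ref{Prelim}.

\begin{atheorem}\label{A}
Let $\Omega$ be a bounded strongly pseudoconvex domain with $C^\infty$ boundary, let $\Phi$ be an endpoint Young function, and let $b$ be measurable. The following are equivalent:
\begin{enumerate}
\item $[b,P]$ is of weak type $\Phi$;
\item $[b,P]^+$ is of weak type $\Phi$;
\item $\|b\|_{\osc_{\tP}}<\infty$.
\end{enumerate}
For both operators, the best constant $A$ in \eqref{weak} is comparable to $\|b\|_{\osc_{\tP}}$.
\end{atheorem}

Let $\beta$ denote the Kobayashi distance. A Bloch function is a holomorphic function that is Lipschitz for $\beta$.

\begin{acorollary}\label{B}
Let $\Omega$ be as above, let $\alpha\ge0$, and let $b$ be measurable. The following are equivalent:
\begin{enumerate}
\item $[b,P]$ is of weak type $\Phi_\alpha$;
\item \eqref{weak} holds for $[b,P]$ and $\Phi_\alpha$ on characteristic test functions;
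\item $b$ has bounded $\exp L^{1/\alpha}$ oscillation on tents (for $\alpha=0$, this means $b\in L^\infty$).
\end{enumerate}
If $b$ or $\bar b$ is holomorphic, they are also equivalent to
\begin{enumerate}
\item[(4)] $|b(z)-b(w)|\le C(1+\beta(z,w))^\alpha$ for all $z,w\in\Omega$.
\end{enumerate}
\end{acorollary}

Condition (4) describes $H^\infty$ for $\alpha=0$ and the Bloch space for $\alpha\ge1$, so the two characterizations in \cite{CHWZ} are special cases. The corollary also shows that P\'erez's theorem does not carry over to general BMO symbols. For $a\in\Omega$, the function $\log^2|z-a|$ is bounded near $\partial\Omega$ and lies in every $L^p$, $p<\infty$, so it lies in all the BMO spaces above. It is not exponentially integrable, so its commutator is not of weak type $\Phi_1$.

The norm inequality turns out to impose no oscillation condition at all.

\begin{atheorem}\label{C}
Let $\Omega,\Phi,b$ be as in Theorem \ref{A}. The inequality $\|[b,P]f\|_{1,\infty}\le C\|f\|_{L^\Phi}$ holds for all test functions if and only if $b\in L^{\tP}(\Omega)$. In particular, $[b,P]$ maps $L\log L$ to $L^{1,\infty}$ if and only if $b\in\exp L(\Omega)$.
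\end{atheorem}

We turn to the polydisk $\D^d$, $d\geq2$. Huo and Wick \cite{HW} showed that there $P$ itself is of weak type $L(\log L)^{d-1}$. Now $\beta(z,w)=\max_j\beta(z_j,w_j)$. For $\zeta\in\D$ let $k(\zeta)=2+\beta(0,\zeta)$. For $a\in\D^d$ let $k_1(a)\ge\dots\ge k_d(a)$ be the numbers $k(a_j)$ in decreasing order. Let $D(a)$ be the $\beta$-ball about $a$ of a small radius $\eta$, fixed in Section \ref{Poly}, and let $b_a$ be the mean of $b$ on $D(a)$. Put
$$\eps=\alpha-d+1,\qquad\psi_a(m)=\frac{m^\alpha}{\prod_{j=2}^d\min(m,k_j(a))}\quad(m\ge1).$$

\begin{atheorem}\label{D}
Let $d\ge2$, let $\alpha\ge d-1$, and let $b$ be measurable on $\D^d$. Then $[b,P]$ is of weak type $\Phi_\alpha$ if and only if $b$ is locally integrable and, for some $C$ and all $a\in\D^d$,
\begin{align}
\frac1{|E|}\int_E|b-b_a|\,dV&\le C\,\psi_a\Big(\log\frac{e|D(a)|}{|E|}\Big)&&\text{for }E\subset D(a),\ |E|>0,\tag{L}\label{L}\\
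|b_a-b_{a'}|&\le CR^\eps&&\text{for }\beta(a,a')\le R,\ \ 1\le R\le k_d(a)/2.\tag{G}\label{G}
\end{align}
\end{atheorem}

For conjugate holomorphic symbols we can treat every exponent. A \emph{slice} of $b$ is a function on $\D$ obtained by fixing all variables but one.

\begin{atheorem}\label{E}
Let $d\ge2$, let $\alpha\ge0$, and let $b$ be holomorphic on $\D^d$. Then $[\bar b,P]$ is of weak type $\Phi_\alpha$ if and only if, uniformly over the slices $h$ of $b$,
\begin{equation}\tag{S}\label{S}
\int_{\beta(z,w)\le R}\frac{|h(z)-h(w)|}{|1-z\bar w|^2}\,dV(z)\le CR^{\alpha-d+2}\qquad(w\in\D,\ R\ge1).
\end{equation}
In particular:
\begin{enumerate}
\item for $\alpha\ge d$ this holds if and only if $b$ is a Bloch function, and for $\alpha<d$ it fails for the Bloch function $\log(1-z_1)$;
\item for $\alpha=d-1$ it holds for the unbounded function $\log\log\frac{2e}{1-z_1}$;
\item for $\alpha<d-2$ it holds only for constants.
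\end{enumerate}
\end{atheorem}

The case $d=2$, $\alpha=0$ characterizes weak type $(1,1)$ on the bidisk. We do not settle the case of general symbols on $\D^d$ with $\alpha<d-1$.

Several tools are borrowed. The lower bound adapts the median method \cite{LOR2,Hy}, which is used at the endpoint in \cite{Ac,WW}. The upper bound starts from the sparse splitting of \cite{LOR1}, as in \cite{CHWZ}. On the polydisk we decompose the symbol as in \cite{Zh} and use the dyadic model of \cite{PR}.

Section \ref{Prelim} contains the background on tents and Orlicz spaces. Section \ref{Nec} proves the necessity part of Theorem \ref{A}. Section \ref{Suff} completes Theorem \ref{A}, Corollary \ref{B} and Theorem \ref{C}. Section \ref{Poly} treats the polydisk, and Section \ref{Further} lists what remains open. Two geometric lemmas are proved in the Appendix.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}
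We write $|E|=V(E)$, $\av f_E=|E|^{-1}\int_Ef\,dV$ and $\|F\|_{1,\infty}=\sup_{\lambda>0}\lambda|\{|F|>\lambda\}|$. The constants in $\lesssim$ and $\sim$ may depend on the domain and on $\Phi$. In statements that do not track the size of $b$, they may also depend on the constants in the hypothesis on $b$.

\subsection{Carleson Tents and the Bergman Kernel}
Let $\Omega$ be as in Theorem \ref{A}, with a smooth defining function $r$ that is strictly plurisubharmonic near $\overline\Omega$. Let $\delta(z)=\operatorname{dist}(z,\partial\Omega)$, and let $\pi(z)$ be a nearest boundary point. With $\partial r(w)v=\sum_j r_j(w)v_j$, put
$$\rho(z,w)=|\partial r(z)(z-w)|+|\partial r(w)(z-w)|+|z-w|^2,\qquad\Delta(z,w)=\delta(z)+\delta(w)+\rho(z,w).$$
Since $\partial r$ is Lipschitz, $\rho$ is a quasi-metric on $\overline\Omega$, and $\rho(z,\pi(z))\lesssim\delta(z)$. The \emph{Carleson tents} are the sets
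$$T(\zeta,s)=\{z\in\Omega:\rho(z,\zeta)<s\},\qquad\zeta\in\partial\Omega,\ s>0.$$
They equal $\Omega$ for large $s$, so we always take $s\lesssim1$.

We call a countable family $\mathcal S$ of sets \emph{sparse} if it has two properties. First, there are subsets $E_T\subset T$, $T\in\mathcal S$, with $|E_T|\gtrsim|T|$ and bounded overlap. Second, the maximal operator $M_{\mathcal S}f=\sup_{T\in\mathcal S}\av{|f|}_T\one_T$ is bounded on $L^q$ for $1<q<\infty$.

In any bounded domain, we call a set $U$ \emph{$\vartheta$-admissible}, $0<\vartheta\le1$, if there are a set $U'$ with $|U'|\ge\vartheta|U|$ and a function $\kappa$ on $U'$ such that
\begin{equation}\label{adm}
|\kappa(z)|\ge\frac\vartheta{|U|},\qquad|K(z,w)-\kappa(z)|\le\frac{|\kappa(z)|}8\qquad(z\in U',\ w\in U).
\end{equation}

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(a)] For $T=T(\zeta,s)$ we have $|T|\sim s^{n+1}$, $\delta\lesssim s$ on $T$, and $|\{z\in T:\delta(z)\le ts\}|\lesssim t|T|$ for $t>0$.
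\item[(b)] There is a sparse family $\mathcal T$ of tents such that $M_{\mathcal T}$ is of weak type $(1,1)$ and
$$|K(z,w)|\lesssim\sum_{T\in\mathcal T}\frac{\one_T(z)\one_T(w)}{|T|}.$$
\item[(c)] There are $s_0,\vartheta>0$ such that all tents $T(\zeta,s)$ with $s\le s_0$ are $\vartheta$-admissible, and $\Omega$ is a finite union of open $\vartheta$-admissible sets.
\item[(d)] Each $z\in\Omega$ is the center of a polydisk $\Pi_z\subset T(\pi(z),C\delta(z))$, in suitable unitary coordinates, with $|\Pi_z|\sim\delta(z)^{n+1}$.
\end{enumerate}
\end{lemma}

We also use the estimate of Balogh and Bonk \cite[Corollary 1.3]{BB}. Combined with their box--ball estimate, it reads
\begin{equation}\label{BB}
\beta(z,w)=\log\frac{\Delta(z,w)}{\sqrt{\delta(z)\delta(w)}}+O(1).
\end{equation}
For $n=1$ this is classical. It is needed only for condition (4) of Corollary \ref{B}.

\subsection{Orlicz Spaces}
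Let $\Phi$ be an endpoint Young function, and let $\|\cdot\|_{L^\Phi}$ be the Luxemburg norm. Since $t\Phi'(t)\le\Phi(2t)\lesssim\Phi(t)$, there is $p\in(1,\infty)$ such that $\Phi(t)/t^p$ is nonincreasing. By convexity, $\Phi(t)/t$ is nondecreasing. We use the complementary norm in the dual form
$$\|g\|_{\tP,U}=\sup\big\{\av{|g|f}_U:\ f\ge0,\ \av{\Phi(f)}_U\le1\big\}.$$
It is comparable to the normalized Luxemburg norm of the complementary function $\tP$. Rescaling $f$ gives
\begin{equation}\label{holder}
\av{|gf|}_U\le\|g\|_{\tP,U}\max(a,a^{1/p}),\qquad a=\av{\Phi(|f|)}_U.
\end{equation}
Since $\Phi(t)\lesssim1+t^p$, duality gives
\begin{equation}\label{pprime}
\av{|g|^{p'}}_U^{1/p'}\lesssim\|g\|_{\tP,U}.
\end{equation}
For $\Phi_\alpha$, the complementary space is $\exp L^{1/\alpha}$, or $L^\infty$ if $\alpha=0$, and
\begin{equation}\label{marc}
\|g\|_{\tP_\alpha,U}\sim\sup_{E\subset U}\frac{\av{|g|}_E}{\log^\alpha(e|U|/|E|)}.
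\end{equation}
See \cite[Chapter 4, Sections 6 and 8]{BS} for these facts.

\section{Necessary Conditions}\label{Nec}

The following lemma replaces the mean value property, which is what restricts the necessity argument of \cite{CHWZ} to holomorphic symbols. It holds in any bounded domain.

\begin{lemma}\label{median}
Let $U$ be $\vartheta$-admissible and let $b$ be measurable. There is $c_U\in\C$ with the following property. For each test function $f\ge0$ vanishing off $U$, there is a set $E\subset U$ such that
$$|[b,P](f\one_E)|\ge\frac\vartheta{16}\av{|b-c_U|f}_U$$
on a set of measure at least $\vartheta|U|/2$.
\end{lemma}

\begin{proof}
Let the real and imaginary parts of $c_U$ be medians of $\Re b$ and $\Im b$ on $U'$. Subtracting a constant, we may assume $c_U=0$. One of the four sets $\{w\in U:|\arg(i^jb(w))|\le\pi/4\}$ carries a quarter of $\int|b|f\,dV$. Call it $E$. Multiplication by $i^j$ keeps both medians equal to zero, so we may assume $j=0$.

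At least half of $U'$ consists of points $z$ with $\Re b(z)\le0$. Fix such a point. The number $-b(z)$ and all the numbers $b(w)$, $w\in E$, lie in one sector of opening $3\pi/4$. Let the unimodular number $\sigma$ rotate its bisector to the positive axis. By \eqref{adm},
$$\Re\Big(\sigma(b(w)-b(z))\frac{K(z,w)}{\kappa(z)}\Big)\ge\Big(\cos\frac{3\pi}8-\frac18\Big)(|b(w)|+|b(z)|)\ge\frac{|b(w)|}4.$$
Integrating against $f\one_E$ gives $|[b,P](f\one_E)(z)|\ge\frac1{16}|\kappa(z)|\int|b|f\,dV$.
\end{proof}

\begin{theorem}\label{necessity}
Suppose that $[b,P]$ satisfies \eqref{weak}. Then $\|b-c_U\|_{\tP,U}\le64A/\vartheta^2$ for every $\vartheta$-admissible set $U$. If $\Omega$ is as in Theorem \ref{A}, then $\|b\|_{\osc_{\tP}}\lesssim A$.
\end{theorem}

\begin{proof}
Let $f\ge0$ be a test function vanishing off $U$ with $\av{\Phi(f)}_U\le1$. Take $E$ from Lemma \ref{median} and put $\lambda=4/\vartheta$. By convexity,
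$$|\{|[b,P](f\one_E)|>A\lambda\}|\le\lambda^{-1}\int\Phi(f)\,dV\le\frac{\vartheta|U|}4.$$
Hence $\frac\vartheta{16}\av{|b-c_U|f}_U\le A\lambda$. Monotone convergence extends this from test functions to all such $f$, which proves the first claim.

By Lemma \ref{geom}(c), this handles the tents with $s\le s_0$. It also applies to the members of a fixed finite open cover of $\Omega$. If two members $U_1,U_2$ meet, averaging over $U_1\cap U_2$ gives $|c_{U_1}-c_{U_2}|\lesssim A$. Since $\Omega$ is connected, $\|b-c\|_{\tP,\Omega}\lesssim A$ for some $c$. This handles the tents with $s>s_0$, whose measure is comparable to $|\Omega|$.
\end{proof}

\section{Sufficient Conditions}\label{Suff}

We use one lemma on sparse sums. Part (i) is the standard duality argument.

\begin{lemma}\label{sparse}
Let $\mathcal S$ be sparse and let $1<q<u<\infty$. For $T\in\mathcal S$, let $a_T\ge0$, and let $h_T\ge0$ vanish off $T$ and satisfy $\av{h_T^u}_T\le1$. Put $a^*=\sup_Ta_T\one_T$. Then
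\begin{enumerate}
\item[(i)] $\big\|\sum_Ta_Th_T\big\|_q^q\lesssim\sum_Ta_T^q|T|$;
\item[(ii)] if $\theta q>1$, then $\big|\big\{\sum_Ta_T^\theta h_T>1\big\}\big|\lesssim\|a^*\|_{1,\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\ge0$, H\"older's inequality gives
$$\int g\sum_Ta_Th_T\,dV\le\sum_Ta_T\av{g^{u'}}_T^{1/u'}|T|\le\Big(\sum_Ta_T^q|T|\Big)^{1/q}\Big(\sum_T\av{g^{u'}}_T^{q'/u'}|T|\Big)^{1/q'}.$$
Replace $|T|$ by $|E_T|$ in the last sum. It is then at most a constant times $\int M_{\mathcal S}(g^{u'})^{q'/u'}dV\lesssim\|g\|_{q'}^{q'}$, because $q'>u'$. This proves (i).

Off the set $\{a^*>1\}$, only the terms with $a_T\le1$ contribute to the sum in (ii). By Chebyshev's inequality and (i), the measure in (ii) is at most a constant times
$$|\{a^*>1\}|+\sum_{a_T\le1}a_T^{\theta q}|T|\lesssim\int\min(1,a^*)^{\theta q}\,dV\le\|a^*\|_{1,\infty}\int_0^1\theta q\,\lambda^{\theta q-2}\,d\lambda.\qedhere$$
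\end{proof}

Taking $a_T=\av{|f|}_T$ and $h_T=\one_T$ in Lemma \ref{sparse}, and using Lemma \ref{geom}(b), we recover the known facts that $P^+$ is of weak type $(1,1)$ and bounded on $L^q$ for $1<q<\infty$.

\begin{proof}[Proof of Theorem \ref{A}]
The implication $(2)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(3)$ is Theorem \ref{necessity}. For $(3)\Rightarrow(2)$, normalize $b$ so that $\|b-c_T\|_{\tP,T}\le1$ for suitable constants $c_T$. Let $f\ge0$ and $a_T=\av{\Phi(f)}_T$. Then $\av f_T\lesssim a_T$. By Lemma \ref{geom}(b) and \eqref{holder},
\begin{align*}
[b,P]^+f&\lesssim\sum_{T\in\mathcal T}\Big(|b-c_T|\av f_T+\av{|b-c_T|f}_T\Big)\one_T\\
&\lesssim\sum_Ta_T|b-c_T|\one_T+\sum_Ta_T\one_T+\sum_Ta_T^{1/p}\one_T.
\end{align*}
Apply Lemma \ref{sparse}(ii) to each sum. For the first, take $\theta=1$ and $1<q<u=p'$, which is allowed by \eqref{pprime}. For the other two, take $q=2p$ and $u=3p$, with $\theta=1$ and $\theta=1/p$ respectively. Since $a^*=M_{\mathcal T}(\Phi(f))$, we obtain
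$$|\{[b,P]^+f>C\}|\le C\int\Phi(f)\,dV$$
for some $C\ge1$. Replacing $f$ by $|f|/(C\lambda)$ and using convexity gives \eqref{weak} with $A=C^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Theorem \ref{A} gives $(1)\Leftrightarrow(3)$, and $(1)\Rightarrow(2)$ is trivial. Assume (2). Let $U$ be admissible and let $F\subset U$ have positive measure, with $\one_F$ a test function. Run the proof of Theorem \ref{necessity} with $f=t\one_F$, where $\Phi_\alpha(t)|F|=|U|$. It gives
$$\av{|b-c_U|}_F\lesssim\frac{|U|}{t|F|}=\log^\alpha(e+t)\lesssim\log^\alpha\frac{e|U|}{|F|}.$$
By approximation this holds for all $F\subset U$. By \eqref{marc}, $\|b-c_U\|_{\tP_\alpha,U}\lesssim1$, and (3) follows as before.

Now let $b$ or $\bar b$ be holomorphic, and assume (3). Given $z,w$, the tent $T=T(\pi(z),C\Delta(z,w))$ contains $\Pi_z$ and $\Pi_w$ if $C$ is large. The mean value property, \eqref{marc} and \eqref{BB} give
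$$|b(z)-c_T|\le\av{|b-c_T|}_{\Pi_z}\lesssim\log^\alpha\frac{e|T|}{|\Pi_z|}\lesssim(1+\beta(z,w))^\alpha.$$
The same holds for $w$, and (4) follows.

Conversely, assume (4) and let $T=T(\zeta,s)$. By Lemma \ref{geom}(a) there is $a\in T$ with $\delta(a)\sim s$. By \eqref{BB}, $|b(z)-b(a)|\lesssim\log^\alpha(Cs/\delta(z))$ on $T$. Lemma \ref{geom}(a) now gives (3).
\end{proof}

\subsection{The Norm Inequality}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that the inequality holds, and let $U$ belong to the finite cover of Lemma \ref{geom}(c). If $f\geq0$ is a test function vanishing off $U$ with $\av{\Phi(f)}_U\le1$, then $\|f\|_{L^\Phi}\lesssim1$. Lemma \ref{median} then gives $\av{|b-c_U|f}_U\lesssim1$. Thus $b\in L^{\tP}(U)$ for each $U$, and so $b\in L^{\tP}(\Omega)$.

Conversely, normalize $b$ so that $\int|b|g\,dV\le1$ whenever $g\ge0$ and $\int\Phi(g)\,dV\le1$. Let $f\ge0$ satisfy $\int\Phi(f)\,dV\le1$. Then $\|P^+(|b|f)\|_{1,\infty}\lesssim\||b|f\|_1\le1$, so it remains to treat $|b|P^+f$.

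Fix $\lambda>0$ and split $f$ at height $\lambda$. The weak $(1,1)$ and $L^p$ bounds for $P^+$, with the monotonicity of $\Phi(t)/t$ and $\Phi(t)/t^p$, give
$$|\{P^+f>2\lambda\}|\lesssim\int_{f>\lambda}\frac f\lambda\,dV+\int_{f\le\lambda}\frac{f^p}{\lambda^p}\,dV\le\frac1{\Phi(\lambda)}.$$
Also $|\{|b|>\Phi(\lambda)/\lambda\}|\le1/\Phi(\lambda)$. Otherwise this set would have a subset $E$ of measure $1/\Phi(\lambda)$, and $g=\lambda\one_E$ would violate the normalization. Hence
$$|\{|b|P^+f>2\Phi(\lambda)\}|\lesssim1/\Phi(\lambda).$$
Since $\Phi$ maps onto $[0,\infty)$, we conclude that $\||b|P^+f\|_{1,\infty}\lesssim1$.
\end{proof}

\section{The Polydisk}\label{Poly}

We write $K$ for the Bergman kernel of a polydisk of any dimension. It is the product of the kernels $\pi^{-1}(1-z_j\bar w_j)^{-2}$. Throughout, $R\ge1$.

\subsection{Kernel Estimates}
For $z,w\in\D$ we have
\begin{equation}\label{cosh}
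\cosh\beta(z,w)=\frac{|1-z\bar w|}{\sqrt{(1-|z|^2)(1-|w|^2)}},\qquad1-|w|\le|1-z\bar w|\le4e^{2\beta(z,w)}(1-|w|).
\end{equation}
Put $\tau(z,w)=\min(1,|1-z\bar w|)$ and $\ell(z,w)=\log(e/\tau(z,w))$. Let $z^\circ\in[0,z]$ and $w^\circ\in[0,w]$ be the points of modulus $1-\tau(z,w)$.

\begin{lemma}\label{disk}
On $\D$ the following hold.
\begin{enumerate}
\item[(a)] $\int_{\beta(z,w)\le R}|K(z,w)|\,dV(z)\sim\min(R,k(w))$.
\item[(b)] $\int_{\beta(z,w)\le R}\log\big(e+R/\ell(z,w)\big)|K(z,w)|\,dV(z)\lesssim R$.
\item[(c)] If $\beta(a,a')\le R\le k(a)/2$, then $\int_{\beta(z,a)\le CR}\min(|K(z,a)|,|K(z,a')|)\,dV(z)\gtrsim R$.
\item[(d)] The operator with kernel $e^{\beta(z,w)/2}|K(z,w)|$ is bounded on $L^2$.
\item[(e)] $\beta(z^\circ,w^\circ)\lesssim1$, $\beta(z,z^\circ)\le\beta(z,w)+C$, and $k(z^\circ)\sim\ell(z,w)$.
\end{enumerate}
\end{lemma}

On $\D^d$, let $B(a,R)=\{z:\beta(z,a)\le R\}$, $d\mu_a=|K(\cdot,a)|\,dV$ and $\ell_j=\ell(z_j,w_j)$. Part (c) gives
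\begin{equation}\label{overlap}
\min(\mu_a,\mu_{a'})\big(B(a,CR)\cap B(a',CR)\big)\gtrsim R^d\qquad\text{if }\beta(a,a')\le R\le k_d(a)/2.
\end{equation}
For $w\in D(a)$ and any $z$, we have
$$\Big|\frac{1-z_j\bar w_j}{1-z_j\bar a_j}-1\Big|\le\frac{|w_j-a_j|}{1-|a_j|}\lesssim\eta.$$
We may therefore fix $\eta\le1$ so small that
\begin{equation}\label{flat}
|K(z,w)-K(z,a)|\le|K(z,a)|/8\qquad(z\in\D^d,\ w\in D(a)).
\end{equation}
In particular, the sets $D(a)$ are uniformly admissible, with $U'=D(a)$ and $\kappa=K(\cdot,a)$.

It is convenient to measure $F\ge0$ by $J(F)=\int\min(1,F^2)\,dV$. This functional satisfies
$$|\{F>1\}|\le J(F)\le\min(\|F\|_2^2,\,2\|F\|_{1,\infty}),\qquad J(F+G)\le2J(F)+2J(G).$$
Thus an operator $S$ with nonnegative kernel is of weak type $\Phi_\alpha$ as soon as $J(Sf)\lesssim\int\Phi_\alpha(f)\,dV$ for $f\geq0$.

The main device is to cut the kernel at a distance determined by the height of $f$. Given $f\ge0$, put
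$$R(w)=4\log(e+f(w)).$$
For $\omega(z,w)\ge0$, split $\int\omega(z,w)|K(z,w)|f(w)\,dV(w)$ into the \emph{near part} $N_\omega f(z)$, where $\beta(z,w)\le R(w)$, and the remaining \emph{far part} $F_\omega f(z)$.

\begin{lemma}\label{nearfar}
\begin{enumerate}
\item[(a)] If $\omega\lesssim e^{\beta/4}$, then $J(F_\omega f)\lesssim\|f\|_1$.
\item[(b)] Suppose that $\omega$ does not depend on $z_i$, and let $z',w'$ denote the coordinates other than the $i$th. Then
$$J(N_\omega f)\lesssim\int f(w)\int_{\beta(z',w')\le R(w)}\omega(z',w)|K(z',w')|\,dV(z')\,dV(w).$$
\item[(c)] $J(P^+f)\lesssim\int f(w)\prod_{j=2}^d\min(R(w),k_j(w))\,dV(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the far region, $\omega\lesssim e^{\beta/2}/(e+f(w))$. Apply Lemma \ref{disk}(d) in each variable, and note that $\|f/(e+f)\|_2^2\le\|f\|_1$.

(b) Drop the restriction on $\beta(z_i,w_i)$. Then $N_\omega f$ is at most the one-variable operator $P^+$, acting in the $i$th variable, applied to
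$$G(w_i,z')=\int_{\beta(z',w')\le R(w)}\omega(z',w)|K(z',w')|f(w)\,dV(w').$$
The weak type $(1,1)$ bound on $\D$ and Fubini's theorem give $\|N_\omega f\|_{1,\infty}\lesssim\|G\|_1$.

(c) Write $1=\sum_i\omega_i(w)$, where $\omega_i(w)=1$ if $i$ is the first index that maximizes $k(w_i)$, and $\omega_i(w)=0$ otherwise. Apply (a), (b) and Lemma \ref{disk}(a) to each $\omega_i$.
\end{proof}

\subsection{Arbitrary Symbols}
In this subsection $\eps\ge0$. Hence $\psi_a$ is continuous, nondecreasing and unbounded, and $1\le\psi_a(m)\le m^\alpha$.

\begin{lemma}\label{chain}
If \eqref{G} holds and $\beta(z,w)\le R$, then $|b_z-b_w|\lesssim R^\eps\sum_j\log(e+R/\ell_j)$.
\end{lemma}

\begin{proof}
Define $z^\circ$ and $w^\circ$ coordinatewise. By Lemma \ref{disk}(e), finitely many unit steps give $|b_{z^\circ}-b_{w^\circ}|\lesssim1$. Also $\beta(z,z^\circ)\le R':=CR$ and $k_d(z)\ge k_d(z^\circ)\sim\min_j\ell_j$.

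Move every coordinate of $z$ and of $z^\circ$ outward through hyperbolic distance $2R'$, along the ray on which both lie. Do this in steps that multiply $k_d$ by $3/2$, with a possibly shorter last step. There are $O(\log(e+R/\min_j\ell_j))$ steps. By \eqref{G}, each changes the mean by $O(R^\eps)$. The two final points are within distance $R'$ of each other and have $k_d\ge2R'$, so \eqref{G} applies once more. This bounds $|b_z-b_{z^\circ}|$, and $|b_w-b_{w^\circ}|$ is bounded in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}: sufficiency]
A maximal $\eta$-separated set $\{a_\iota\}$ yields a partition of $\D^d$ into cells $Q_\iota\subset D(a_\iota)$ with $|Q_\iota|\sim|D(a_\iota)|$. Write $b=b^1+b^2$, where $b^1=b_{a_\iota}$ on $Q_\iota$. For $f\ge0$,
$$[b,P]^+f\le[b^1,P]^+f+|b^2|P^+f+P^+(|b^2|f).$$
We show that $J$ of each term is at most $C\int R(w)^\alpha f(w)\,dV(w)$.

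\emph{The first term.} By \eqref{G}, $|b^1(z)-b_z|\lesssim1$. So $\omega=|b^1(z)-b^1(w)|$ obeys the bound of Lemma \ref{chain}, and Lemma \ref{nearfar}(a) controls the far part. In the near region,
$$\omega\lesssim\sum_jR(w)^\eps\log(e+R(w)/\ell_j).$$
Apply Lemma \ref{nearfar}(b) to the $j$th summand with some $i\ne j$. By Lemma \ref{disk}(a) and (b), the inner integral is $\lesssim R(w)^{\eps+1+(d-2)}=R(w)^\alpha$.

\emph{The second term.} For $w\in Q_\iota$, let $\nu(w)$ be the least $m\ge1$ with $|b^2(w)|\le C\psi_{a_\iota}(m)$, where $C$ is the constant in \eqref{L}. Then
$$|\{w\in Q_\iota:\nu(w)>m\}|\le e^{1-m}|D(a_\iota)|,$$
since otherwise a subset of exactly this measure would violate \eqref{L}. Hence $v=\nu^\alpha e^{\nu/8}$ satisfies $\av{v^2}_{Q_\iota}\lesssim1$, and $|b^2|\lesssim v$. By \eqref{flat} and the symmetry of $|K|$, the function $P^+f$ is comparable to a constant on each cell. Therefore
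$$J(|b^2|P^+f)\lesssim\sum_\iota|Q_\iota|\min\Big(1,\inf_{Q_\iota}(P^+f)^2\Big)\le J(P^+f)\lesssim\int R(w)^{d-1}f(w)\,dV(w),$$
where the last step is Lemma \ref{nearfar}(c).

\emph{The third term.} If $\nu(w)>R(w)$, then $\sqrt{f(w)}\le e^{\nu(w)/8}$. Since $\psi_w\sim\psi_{a_\iota}$ for $w\in Q_\iota$, it follows that
$$|b^2|f\lesssim g+v\sqrt f,\qquad g(w)=\psi_w(R(w))f(w).$$
We have $\log(e+g(w))\lesssim R(w)$. By Lemma \ref{nearfar}(c), applied to $g$, and the definition of $\psi_w$, we get $J(P^+g)\lesssim\int R(w)^\alpha f(w)\,dV(w)$. Finally, \eqref{flat} and the Cauchy--Schwarz inequality give
$$P^+(v\sqrt f)\lesssim P^+\Big(\sum_\iota\av f_{Q_\iota}^{1/2}\one_{Q_\iota}\Big).$$
The square of the $L^2$ norm of the right side is $\lesssim\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}: necessity]
By Theorem \ref{necessity} with $U=D(a)$, the symbol is locally integrable and
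\begin{equation}\label{bmo}
\av{|b-b_a|}_{D(a)}\lesssim1.
\end{equation}
This step is valid for every $\alpha\ge0$.

Let $E\subset D(a)$, put $m=\log(e|D(a)|/|E|)$, and let $f$ be a test function with $|f|\le\one_E$. We claim that for $H\ge1$,
\begin{equation}\label{test}
\mu_a\big(\{z\in B(a,R):|[b,P]f(z)|>H|E||K(z,a)|\}\big)\lesssim\frac{R(R+m)^\alpha}H.
\end{equation}
By \eqref{cosh}, $e^{-CR}\lesssim|K(z,a)||D(a)|\lesssim1$ on $B(a,R)$. So this ball splits into $O(R)$ pieces on each of which $s<|K(z,a)||D(a)|\le2s$ for some $s$. On one piece, the set in \eqref{test} lies in $\{|[b,P]f|>Hs|E|/|D(a)|\}$. By hypothesis, its Lebesgue measure is $\lesssim|D(a)|(R+m)^\alpha/(Hs)$. Multiplying by $2s/|D(a)|$ and summing proves \eqref{test}.

By \eqref{bmo}, there is $C_0\ge1$ such that $E_0=\{w\in D(a):|b(w)-b_a|\le C_0\}$ fills at least half of $D(a)$. If $|b(z)-b_a|>H\ge4C_0$, then \eqref{flat} gives
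$$|[b,P]\one_{E_0}(z)|\ge\Big(\frac78|b(z)-b_a|-\frac98C_0\Big)|E_0||K(z,a)|>\frac H2|E_0||K(z,a)|.$$
Hence \eqref{test} yields
\begin{equation}\label{test2}
\mu_a(\{z\in B(a,R):|b(z)-b_a|>H\})\lesssim R^{\alpha+1}/H\qquad(H\ge4C_0).
\end{equation}

To prove \eqref{G}, apply \eqref{test2} at both $a$ and $a'$, with radius $CR$ and with $H$ a large multiple of $R^\eps=R^{\alpha+1}/R^d$. By \eqref{overlap}, some point $z$ satisfies both $|b(z)-b_a|\le H$ and $|b(z)-b_{a'}|\le H$. So $|b_a-b_{a'}|\le2H$.

To prove \eqref{L}, we may assume by approximation that $b$ is bounded on $E$. Put $H=\av{|b-b_a|}_E$. Since $\psi_a\ge1$, we may also assume $H\ge80C_0$. Choose $E'\subset E$ on which $b-b_a$ lies in a sector of opening $\pi/2$ and such that $\int_{E'}|b-b_a|\,dV\ge H|E|/4$. If $|b(z)-b_a|\le H/20$, then \eqref{flat} gives
$$|[b,P]\one_{E'}(z)|\ge\Big(\frac14\Big(\frac1{\sqrt2}-\frac18\Big)-\frac98\cdot\frac1{20}\Big)H|E||K(z,a)|>\frac H{20}|E||K(z,a)|.$$
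So every point of $B(a,R)$ belongs to the set in \eqref{test} or to the set in \eqref{test2}, with $H/20$ in place of $H$. Take $R=\min(m,k_1(a))$. By Lemma \ref{disk}(a),
$$R\prod_{j=2}^d\min(m,k_j(a))\sim\mu_a(B(a,R))\lesssim\frac{Rm^\alpha}H.$$
This says that $H\lesssim\psi_a(m)$.
\end{proof}

\subsection{Holomorphic Symbols}
The exponent $\alpha=d-2$ requires a two-parameter estimate.

\begin{lemma}\label{critical}
The operator on $\D^2$ with kernel $|K(z,w)|/(\ell_1+\ell_2)$ is of weak type $(1,1)$.
\end{lemma}

\begin{proof}
There are two dyadic systems of Carleson boxes in $\D$ such that any $z,w\in\D$ lie in a common box, from one of the systems, of generation $n$ with $2^{-n}\sim|1-z\bar w|$; see \cite{PR}. So it suffices to fix a system in each variable and to bound, for $f\geq0$,
$$\sum_Qa_Q\one_Q,\qquad a_Q=\frac{\av f_Q}{1+n_1(Q)+n_2(Q)}.$$
Here $Q$ runs over the products of boxes, of generations $n_1(Q)$ and $n_2(Q)$. This family is sparse: the products of the top halves are disjoint, and the maximal operator is dominated by a composition of two dyadic maximal operators. By Lemma \ref{sparse}(ii) and homogeneity, it is enough to show that $\|a^*\|_{1,\infty}\le2\|f\|_1$.

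Fix $\lambda>0$, and let $\mathcal A$ consist of the maximal $Q$ with $a_Q>\lambda$. Consider the members of $\mathcal A$ that contain a given point. None contains another, so they can be listed with $n_1$ strictly increasing and $n_2$ strictly decreasing. Among those with $n_1\le n_2$, let $Y$ be the largest value of $n_1$. There are at most $Y+1$ of them, and all have $n_2\ge Y$. The members with $n_2\le n_1$ are symmetric. Hence
$$\sum_{Q\in\mathcal A}\frac{\one_Q}{1+n_1(Q)+n_2(Q)}\le2,\qquad\text{and so}\qquad|\{a^*>\lambda\}|\le\sum_{Q\in\mathcal A}|Q|\le\frac{2\|f\|_1}\lambda.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
\emph{Necessity.} By \eqref{bmo} and the Cauchy estimates, $b$ is a Bloch function. Let $\Pi$ be the Euclidean polydisk with center $a$ and radii $(1-|a_j|)/2$. As in \cite{CHWZ}, the mean value property gives
$$G:=|[\bar b,P]\one_\Pi|=|\Pi|\,|b-b(a)|\,|K(\cdot,a)|.$$
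We have $G\le CR$ on $B(a,R)$, and $|B(a,R)|\le e^{CR}|\Pi|$. Hence
$$\int_{B(a,R)}G\,dV\le|\Pi|+\int_{e^{-CR}}^{CR}|\{G>\lambda\}|\,d\lambda\lesssim R^{\alpha+1}|\Pi|,$$
that is,
\begin{equation}\label{T}
\int_{B(a,R)}|b-b(a)|\,d\mu_a\lesssim R^{\alpha+1}.
\end{equation}
Integrate $|b(a)-b(a')|\le|b-b(a)|+|b-b(a')|$ against the measure in \eqref{overlap}. This gives
\begin{equation}\label{point}
|b(a)-b(a')|\lesssim R^\eps\qquad\text{if }\beta(a,a')\le R\le k_d(a)/2.
\end{equation}

By symmetry it suffices to consider slices in the first variable. Write $w=(w_1,w')$, and suppose first that $k(w_j)\ge2R$ for $j\ge2$. If $\beta(z',w')\le R$, then \eqref{point} gives $|b(z_1,z')-b(z_1,w')|\lesssim R^\eps$ for $z_1$ near the circle. By the maximum principle this holds for all $z_1\in\D$. Thus
$$|b(z_1,w')-b(w)|\le|b(z)-b(w)|+CR^\eps\qquad(z\in B(w,R)).$$
Integrate against $\mu_w$, and use \eqref{T} and Lemma \ref{disk}(a). We obtain
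$$u(w'):=\int_{\beta(z_1,w_1)\le R}|b(z_1,w')-b(w_1,w')||K(z_1,w_1)|\,dV(z_1)\lesssim\frac{R^{\alpha+1}+R^{\eps+d}}{R^{d-1}}=2R^{\alpha-d+2}.$$
The function $u$ is continuous and subharmonic in each variable, so the bound extends to all $w'$. This is \eqref{S}.

\emph{Sufficiency.} The exponent in \eqref{S} is $\eps+1$. If $\eps<-1$, letting $R\to\infty$ shows that $b$ is constant. This also proves (3). Assume now that $\eps\ge-1$. By Lemma \ref{disk}(c) and \eqref{S}, every slice satisfies
\begin{equation}\label{slice}
|h(a)-h(a')|\lesssim R^\eps\qquad\text{if }\beta(a,a')\le R\le k(a)/2.
\end{equation}
If $\eps\ge0$, changing one coordinate at a time gives \eqref{point}. This implies \eqref{L} and \eqref{G}, so Theorem \ref{D} applies.

Let $-1\le\eps<0$, and use \eqref{slice} with $R=k(a)/2$. Pass from $z^\circ$ to $z$, and from $w^\circ$ to $w$, in radial steps that multiply $k$ by $3/2$. Pass from $z^\circ$ to $w^\circ$ in boundedly many unit steps. Summing a geometric series gives
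$$|h(z)-h(w)|\lesssim\ell(z,w)^\eps\qquad(z,w\in\D).$$
In particular $b$ is bounded, so Lemma \ref{nearfar}(a) controls the far part of $[\bar b,P]^+f$.

For $z,w\in\D^d$, let $z^{(i)}$ be $z$ with $z_i$ replaced by $w_i$, and put $\omega_i=|b(z^{(i)})-b(w)|$. Choosing the index for which $\ell_i$ is largest, we get
$$|b(z)-b(w)|\lesssim(\ell_1+\ell_2)^\eps+\sum_i\omega_i\le R(w)^\eps+\frac{R(w)^{\eps+1}}{\ell_1+\ell_2}+\sum_i\omega_i.$$
We estimate the near part of each term on the right.
\begin{itemize}
\item For $R(w)^\eps$, the inner integral in Lemma \ref{nearfar}(b) is $\lesssim R(w)^{\eps+d-1}=R(w)^\alpha$.
\item The term $\omega_i$ does not depend on $z_i$, and it is at most a sum of $d-1$ increments of slices. For each increment, integrate first in the variable that moves, using \eqref{S}. Then integrate in the other $d-2$ variables, using Lemma \ref{disk}(a). The inner integral in Lemma \ref{nearfar}(b) is $\lesssim R(w)^{\eps+1+(d-2)}=R(w)^\alpha$.
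\item For the middle term, repeat the proof of Lemma \ref{nearfar}(b), using Lemma \ref{critical} in the first two variables and Lemma \ref{disk}(a) in the remaining $d-2$. The resulting factor is again $R(w)^\alpha$.
\end{itemize}
Hence $J([\bar b,P]^+f)\lesssim\int\Phi_\alpha(f)\,dV$.

\emph{The special cases.} Necessity of the Bloch condition was shown above. By Lemma \ref{disk}(a), a Bloch function satisfies \eqref{S} with $R^2$ on the right. For $\eps<1$, the function $\log(1-z)$ violates \eqref{slice} on the positive axis. This proves (1).

For (2), let $z,w\in\D$ satisfy $\beta(z,w)\le k(z)/2$. By \eqref{cosh}, $|z-w|\lesssim(1-|z|)^{1/2}$ and $1-|w|\gtrsim(1-|z|)^{3/2}$. It follows that $|1-w|\lesssim|1-z|^{1/2}$ and $|1-z|\lesssim|1-w|^{1/3}$. So $\log\frac{2e}{1-z}$ and $\log\frac{2e}{1-w}$, which lie in the right half-plane, have comparable moduli. The function in (2) therefore satisfies \eqref{point} with $\eps=0$, and Theorem \ref{D} applies.
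\end{proof}

\section{Further Generalizations}\label{Further}

The proofs of Theorems \ref{A} and \ref{C} use the domain only through Lemma \ref{geom}(a)--(c). It is natural to ask whether they extend to domains of finite type. The main point to establish there is the kernel lower bound in (c).

On the polydisk, the case of general symbols with $\alpha<d-1$ remains open. In particular, we do not know which measurable symbols give a commutator of weak type $(1,1)$ on the bidisk. Our argument in that range uses the maximum principle.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{geom}]
(a), (d). Choose unitary coordinates centered at $\zeta\in\partial\Omega$ in which the outer normal is the $\Re z_1$ axis. Near $\zeta$, the domain is $\{x>0\}$, where
$$x=-\Re z_1-\varphi(\Im z_1,z')$$
and $\varphi$ is smooth and vanishes to second order at $0$. The map $z\mapsto(x,\Im z_1,z')$ preserves volume. In $\Omega$ we have $\delta\sim x$ and $\rho(z,\zeta)\sim x+|\Im z_1|+|z'|^2$, uniformly in $\zeta$. This proves (a) for small $s$, and the case $s\sim1$ follows.

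With $\zeta=\pi(z)$, the polydisk about $z$ with radii $c\delta(z),c\sqrt{\delta(z)},\dots,c\sqrt{\delta(z)}$ satisfies (d) for small $c$. Away from the boundary, a polydisk of fixed size will do.

By (a), there is $c_0>0$ such that $E_T=\{z\in T:\delta(z)\ge c_0s\}$ fills at least half of $T=T(\zeta,s)$.

For the remaining parts we use the following theorems of Kerzman \cite{Ke}, Fefferman \cite{Fe}, and Boutet de Monvel and Sj\"ostrand \cite{BMS}. The kernel $K$ is smooth on $\overline\Omega\times\overline\Omega$ off the boundary diagonal. Near that diagonal,
$$K=\phi_1\gamma^{-n-1}+\phi_2\log\gamma.$$
Here $\phi_1,\phi_2,\gamma$ are smooth up to the boundary, $\phi_1(\zeta,\zeta)\ne0$ for $\zeta\in\partial\Omega$, $\gamma(w,z)=\overline{\gamma(z,w)}$, and
$$\gamma(z,w)=-r(w)-\partial r(w)(z-w)-\frac12\sum_{j,k}r_{jk}(w)(z_j-w_j)(z_k-w_k)+O(|z-w|^3).$$
Taylor's formula and strict plurisubharmonicity give $\Re\gamma\gtrsim\delta(z)+\delta(w)+|z-w|^2$ near the boundary diagonal. Hence $|\gamma|\sim\Delta$ there, and $|K|\lesssim\Delta^{-n-1}$ on all of $\Omega\times\Omega$.

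(b) For $j\ge0$, let $Z_j$ be a maximal $2^{-j}$-separated subset of $(\partial\Omega,\rho)$. Let $\mathcal T$ consist of the tents $T(\zeta,L2^{-j})$, $\zeta\in Z_j$, where $L$ is a large constant. Given $z,w$, choose $j$ with $2^{-j}\sim\Delta(z,w)$ and $\zeta\in Z_j$ with $\rho(\pi(z),\zeta)\le2^{-j}$. The corresponding tent contains $z$ and $w$ and has measure $\sim\Delta(z,w)^{n+1}$. This gives the kernel bound.

If $z\in E_T$, then $2^{-j}\sim\delta(z)$. For fixed $j$, the point $z$ lies in boundedly many tents, by (a) and separation. So the sets $E_T$ have bounded overlap. Since tents are doubling, the Vitali covering lemma shows that $M_{\mathcal T}$ is of weak type $(1,1)$, and hence bounded on $L^q$ for $q>1$.

(c) Let $U=T(\zeta,s)$ and $U'=E_{T(\zeta,Ls)}$, where now $L$ is large and $Ls$ is small. For $z\in U'$ we have $|\gamma(z,\zeta)|\sim Ls$. The differential of $\gamma(\cdot,\zeta)$ at $\zeta$ is $-\partial r(\zeta)$. So for $w\in U$,
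$$|\gamma(z,w)-\gamma(z,\zeta)|=|\gamma(w,z)-\gamma(\zeta,z)|\lesssim|\partial r(\zeta)(w-\zeta)|+(|z-\zeta|+|w-\zeta|)|w-\zeta|\lesssim\sqrt L\,s.$$
With $\kappa(z)=\phi_1(\zeta,\zeta)\gamma(z,\zeta)^{-n-1}$, it follows that
$$K(z,w)=\kappa(z)\big(1+O(L^{-1/2})+O(\sqrt{Ls})\big).$$
Fixing $L$ large and then $s_0$ small gives \eqref{adm}.

Finitely many of these tents cover $\Omega$ outside a compact subset. Since $K$ is continuous and $K(a,a)>0$, a small Euclidean ball $U$ about any $a\in\Omega$ is admissible, with $U'=U$ and $\kappa=K(a,a)$. Finitely many such balls cover the compact subset.
\end{proof}

\begin{proof}[Proof of Lemma \ref{disk}]
(a) After a M\"obius change of variables, the integral equals
$$\frac1\pi\int_{|u|\le\tanh R}\frac{dV(u)}{|1-u\bar w|^2}=\frac1{|w|^2}\log\frac1{1-|w|^2\tanh^2R}\sim\min(R,k(w)).$$

(b) For each integer $i\ge1$, the integral of $|K(\cdot,w)|$ over $\{i\le\ell(\cdot,w)<i+1\}$ is $O(1)$. By \eqref{cosh}, at most $CR$ of these sets meet the domain of integration. So the integral is $\lesssim\sum_{i\le CR}\log(e+R/i)\lesssim R$.

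(c) Put $t=1-|a|$. By \eqref{cosh}, $|a-a'|\le|1-a\bar a'|\le4e^{2R}t$. For bounded $R$ it is enough to integrate over $\{\beta(z,a)\le1\}$. For large $R$, the hypothesis gives $e^{4R}t\lesssim1$, so $e^{3R}t\le1/2$. Let
$$Z=\big\{z:\ e^{2R}t\le1-|z|\le e^{3R}t,\ \ \big|z-a/|a|\big|\le2(1-|z|)\big\}.$$
On $Z$, both $|1-z\bar a|$ and $|1-z\bar a'|$ are $\lesssim1-|z|$, and $\beta(z,a)\lesssim R$. Finally, $\int_Z(1-|z|)^{-2}dV\sim R$.

(d) The kernel is comparable to $(1-|z|)^{-1/4}(1-|w|)^{-1/4}|1-z\bar w|^{-3/2}$. Apply Schur's test with the function $(1-|w|)^{-1/2}$, using the estimate \cite[Proposition 1.4.10]{Ru}
$$\int_\D\frac{(1-|w|)^{-3/4}}{|1-z\bar w|^{3/2}}\,dV(w)\lesssim(1-|z|)^{-1/4}.$$

(e) We have $1-|z^\circ|=1-|w^\circ|=\tau$ and $|z^\circ-w^\circ|\le2\tau$. This gives the first and third claims. The second follows from $\beta(z,z^\circ)\le\frac12\log\frac{2\tau}{1-|z|}$ and \eqref{cosh}.
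\end{proof}

\end{document}
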